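\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ht}{Ht}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title[The Lagrange spectrum of the Eisensteinian circle]{The discrete Lagrange spectrum of the Eisensteinian circle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cha, Chapman, Gelb and Weiss found the part below $4/\sqrt3$ of the Lagrange spectrum of the unit circle over $\mathbb{Q}(\sqrt{-3})$, by classifying the doubly infinite Romik sequences whose Lagrange number is at most $4/\sqrt3$. We give a short, self-contained proof of both results. The classification comes down to one quadratic inequality and one sign that alternates along a run of $2$'s.
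\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Put $\omega=(1+\sqrt{-3})/2$. Some points of the lattice $\mathbb{Z}[\omega]$ lie at an integer distance from the origin; for example, $|5+3\omega|=7$. How much clearance from these points can a ray from the origin keep in the long run? Cha, Chapman, Gelb and Weiss \cite{CCGW} showed that the best clearance is $1/2$, that the next is $\sqrt{3/13}$, and that these are followed by an explicit sequence decreasing to $\sqrt3/4$. Our purpose is to give a simpler proof of their theorem.

\subsection{Intrinsic approximation on the circle}
Let $\XXX$ be the unit circle in $\mathbb{C}$ and let $\ZZZ=\XXX\cap\mathbb{Q}(\omega)$. The \emph{height} $\Ht(y)$ of $y\in\ZZZ$ is the least positive integer $h$ with $hy\in\mathbb{Z}[\omega]$. The \emph{Lagrange number} of $z\in\XXX-\ZZZ$ is
\[
L(z)=\limsup_{y\in\ZZZ,\ \Ht(y)\to\infty}\frac1{\Ht(y)\,|z-y|},
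\]
the reciprocal of the clearance of the ray through $z$. The finite values of $L$ form the \emph{Lagrange spectrum} $\mathscr{L}$.

\subsection{Main theorem}
Let $\lambda=(3+\sqrt{13})/2$ and $\overline\lambda=(3-\sqrt{13})/2$, and put
\[
L_k=\frac2{\sqrt3}\sqrt{4-\frac{13}{\bigl(\lambda^{2k+1}-\overline\lambda^{\,2k+1}\bigr)^2}}\qquad(k\ge0).
\]
The numbers $L_0=2$, $L_1=\sqrt{133}/5,\ \dots$ increase strictly to $4/\sqrt3$.

\begin{theorem}[\cite{CCGW}]\label{ThmSpectrum}
We have
\[
\mathscr{L}\cap\bigl(0,4/\sqrt3\bigr)=\bigl\{\sqrt{13/3}\bigr\}\cup\{L_k\mid k\ge0\}.
\]
In particular, $\min\mathscr{L}=2$, and $\mathscr{L}$ first accumulates at $4/\sqrt3$.
\end{theorem}

The main theorem of \cite{CCGW} is a finer statement. It lists all doubly infinite digit sequences with Lagrange number at most $4/\sqrt3$, equality included, and gives their Lagrange numbers. We prove it as Theorem~\ref{ThmMain} and deduce Theorem~\ref{ThmSpectrum}. The proofs assume no result from the literature.

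\subsection{Literature review}
The model for such theorems is Markoff's description of the classical spectrum below $3$; see \cite{CF,Bom}. Up to a factor $\sqrt3$, the values above were first found by A.~Schmidt \cite{Sch}, in a Markoff spectrum attached to a conjugate of the Hecke group of index $6$. Vulakh \cite{Vul} treated general Hecke groups by geometric methods. The proof in \cite{CCGW} adapts work of Cha and Kim \cite{CK19}, which rests on a digit expansion of Romik \cite{Rom}. O'Dorney \cite{OD} reduced approximation on any conic with a rational point to weighted approximation on the line. Cha, Kim and Sim \cite{CKS} studied the present spectrum above $4/\sqrt3$, using the coding of geodesics of Haas and Series \cite{HS}. Most recently, Cha and Kim \cite{CK26} classified the digit sequences up to the first accumulation point for all Hecke groups of index at least $5$.

Of \cite{CK26} we have seen only the abstract and fragments of the introduction, and we know \cite{Sch,Vul} through the accounts in \cite{CCGW,CKS}. Our detailed comparison is therefore with \cite{CCGW}.

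\subsection{Comparison with the original proof and structure of the paper}
We keep the digits of \cite{CCGW}, their symmetries, and the classical plan: Perron's formula, compactness, classification. The savings are in the two long steps.

In \S\ref{SecRomik} and \S\ref{SecPerron} we reach Perron's formula using only $2\times2$ integer matrices. The passage to the line (Proposition~\ref{PropHeight}) is an explicit case of O'Dorney's reduction. A criterion of Legendre's type (Lemma~\ref{LemLegendre}) then replaces the Berggren trees, the comparisons of heights and the case analysis of best approximants.

The main simplification is in \S\ref{SecAdmissible}. One inequality removes the digits $1$ and $5$. One sign rule (Lemma~\ref{LemParity}) replaces the separate exclusions of $33$ and $234$, the four propositions on lengths of runs together with their matrix formulas, and the computation of the limiting value. The rule is modeled on the use of the continued fraction identity $[0;2,x]+[0;1,1,x]=1$ in Markoff's theory \cite{CF,Bom}, where a bound on a sum becomes a comparison of two tails.

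\section{Romik digits and rational approximation}\label{SecRomik}

\subsection{Digit sequences and cylinders}
Consider the column vectors
\[
\uu_1=\sm{1\\0},\quad \uu_2=\sm{3\\1},\quad \uu_3=\sm{2\\1},\quad
\uu_4=\sm{3\\2},\quad \uu_5=\sm{1\\1},\quad \uu_6=\sm{0\\1}.
\]
They satisfy
\begin{equation}\label{EqNeighbors}
\uu_{j-1}+\uu_{j+1}=\uu_j\quad(j=2,4),\qquad
\uu_{j-1}+\uu_{j+1}=3\uu_j\quad(j=3,5).
\end{equation}
For a digit $d\in\{1,\dots,5\}$, let $A_d$ have the columns $\uu_d$ and $\uu_{d+1}$, the one of odd index coming first:
\[
A_1=\sm{1&3\\0&1},\quad A_2=\sm{2&3\\1&1},\quad A_3=\sm{2&3\\1&2},\quad
A_4=\sm{1&3\\1&2},\quad A_5=\sm{1&0\\1&1}.
\]
As fractional linear maps, they send $[0,\infty]$ onto $[3,\infty]$, $[2,3]$, $[\frac32,2]$, $[1,\frac32]$ and $[0,1]$. The middle three are
\begin{equation}\label{EqMaps}
A_2(x)=2+\frac1{x+1},\qquad A_3(x)=2-\frac1{x+2},\qquad A_4(x)=1+\frac1{x+2}.
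\end{equation}

For a word $w=d_1\cdots d_n$, possibly empty, write $A_w=A_{d_1}\cdots A_{d_n}=\sm{a&b\\c&e}$. Then $\det A_w=\pm1$ and $3\mid b$, so $3\nmid a$. The \emph{cylinder} $C(w)=A_w([0,\infty])$ has endpoints $a/c$ and $b/e$, and its length is $1/(ce)\in(0,\infty]$. It is subdivided into the five cylinders $C(wd)$.

\begin{lemma}\label{LemInterior}
A positive rational number is interior to only finitely many cylinders.
\end{lemma}
\begin{proof}
If $p/q$, in lowest terms, is interior to $C(w)$, then $\sm{p\\q}$ is the image under $A_w$ of a vector of positive integers. Each $A_d$ keeps such a vector positive and increases the sum of its entries. So $w$ has length less than $p+q$.
\end{proof}

A \emph{Romik sequence} is an infinite sequence of digits $P=d_1d_2\cdots$. By the lemma, the nested intervals $C(d_1\cdots d_n)$ shrink to a single point, which we call $[P]$. The map $P\mapsto[P]$ is thus continuous for the product topology and onto $[0,\infty]$, and $[dP]=A_d([P])$. For example, $[1^\infty]=\infty$.

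Let $d^\vee=6-d$, and let $d\mapsto\tilde d$ exchange $2$ and $4$ and fix the other digits. Both operations act on sequences digit by digit. Since $A_{d^\vee}(3/x)=3/A_d(x)$, we have
\begin{equation}\label{EqDual}
[P^\vee]=3/[P].
\end{equation}
Exchanging the diagonal entries of matrices reverses products and takes $A_d$ to $A_{\tilde d}$. Hence
\begin{equation}\label{EqReverse}
A_{d_1}\cdots A_{d_n}=\sm{a&b\\c&e}\quad\Longrightarrow\quad
A_{\tilde d_n}\cdots A_{\tilde d_1}=\sm{e&b\\c&a}.
\end{equation}

\subsection{Heights and good approximants}
The map
\[
z(x)=\frac{x+1+\omega}{x+1+\overline\omega}
\]
is a homeomorphism from $\mathbb{R}\cup\{\infty\}$ to $\XXX$. It takes $\mathbb{Q}\cup\{\infty\}$ onto $\ZZZ$, and $[0,\infty]$ onto the arc $0\le\arg z\le\pi/3$. Multiplication by the unit $\omega$ preserves heights and distances, so every Lagrange number is $L(z(x))$ for some irrational $x>0$. Fix such an $x$. For a fraction $r=p/q$ in lowest terms with $q>0$, put
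\[
\mu(r)=\frac{\gcd(p,3)}{q^2\,|x-r|}.
\]

\begin{proposition}\label{PropHeight}
We have $\sqrt3\,L(z(x))=\limsup_{r\to x}\mu(r)$.
\end{proposition}
\begin{proof}
We have $z(p/q)=(v_1+v_2\omega)/v_3$, where
\[
(v_1,v_2,v_3)=\mathbf{v}\sm{p\\q}:=(p^2+2pq,\ 2pq+3q^2,\ p^2+3pq+3q^2).
\]
These integers arise from $p^2,\,pq,\,3q^2$ by an integer matrix of determinant $1$, so their greatest common divisor is $\gcd(p,3)$. Therefore
\[
\Ht(z(r))=\frac{q^2\,|r+1+\omega|^2}{\gcd(p,3)},\qquad
|z(x)-z(r)|=\frac{\sqrt3\,|x-r|}{|x+1+\omega|\,|r+1+\omega|}.
\]
The product of these is asymptotic to $\sqrt3/\mu(r)$ as $r\to x$. Points that stay away from $z(x)$ contribute $0$ to the upper limit defining $L(z(x))$.
\end{proof}

\begin{lemma}\label{LemLegendre}
If $r>0$ and $\mu(r)>3$, then $r$ is an endpoint of a cylinder containing $x$.
\end{lemma}
\begin{proof}
By Lemma~\ref{LemInterior} there is a longest word $w$ such that $r=p/q$ is interior to $C(w)$. Then $r$ is one of the four points subdividing $C(w)$, so $\sm{p\\q}=A_w\uu_j$ with $2\le j\le5$. As $3\mid b$ and $3\nmid a$, we have $3\mid p$ exactly when $j$ is even. Let $q_\pm\ge0$ be the second entry of $A_w\uu_{j\pm1}$. By \eqref{EqNeighbors}, $q_-+q_+=3q/\gcd(p,3)$. So the two cylinders $C(wd)$ on either side of $r$ have lengths
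\[
\frac1{q\,q_\pm}\ge\frac{\gcd(p,3)}{3q^2}>|x-r|,
\]
and one of them contains $x$.
\end{proof}

\begin{remark}\label{RemDictionary}
This remark serves only to match our notation with that of \cite{CCGW}. There a point $\alpha+\beta\omega$ of the arc has homogeneous coordinates $(\alpha:\beta:1)$, and digits are defined by the map whose inverse branches $M_1,\dots,M_5$ are
\[
\sm{-3&1&4\\-4&-1&4\\-6&0&7},\quad \sm{4&1&4\\3&-1&4\\6&0&7},\quad
\sm{4&3&4\\3&4&4\\6&6&7},\quad \sm{-1&3&4\\1&4&4\\0&6&7},\quad
\sm{-1&-4&4\\1&-3&4\\0&-6&7}.
\]
Expanding both sides gives $M_d\mathbf{v}(\mathbf{p})=\mathbf{v}(A_d\mathbf{p})$ for $\mathbf{p}\in\mathbb{R}^2$, with $\mathbf{v}$ read as a column. So the point with digits $P$ is $z([P])$. Since $v_1+v_2-v_3=pq$ and $2v_3-2v_1-v_2=3q^2$, its projection $\|P\|=\sqrt3(\alpha+\beta-1)/(2-2\alpha-\beta)$ equals $[P]/\sqrt3$.
\end{remark}

\section{Perron's formula}\label{SecPerron}

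We write an element of $\{1,\dots,5\}^{\mathbb{Z}}$ as $P^*|Q$, where the Romik sequences $P$ and $Q$ are read leftwards and rightwards from a bar between positions $0$ and $1$. Define
\begin{equation}\label{EqEll}
\ell(P^*|Q)=\max\Bigl\{s+t,\ \frac3s+\frac3t\Bigr\},\qquad s=[Q],\quad t=[\tilde P].
\end{equation}
This is a continuous function with values in $[0,\infty]$. As in \cite{CKS}, the inequality $(s+t)(1/s+1/t)\ge4$ gives $\ell\ge2\sqrt3>3$.

\begin{theorem}[Perron's formula]\label{ThmPerron}
Let $x=[d_1d_2\cdots]$ be irrational and put $S_n=\cdots111\,d_1\cdots d_n|d_{n+1}d_{n+2}\cdots$. Then
\[
\sqrt3\,L(z(x))=\limsup_{n\to\infty}\ell(S_n).
\]
\end{theorem}
\begin{proof}
The cylinders containing $x$ are the $C(d_1\cdots d_n)$. Write $A_{d_1\cdots d_n}=\sm{a&b\\c&e}$, with $n$ so large that the cylinder is bounded, and let $s,t$ be the numbers attached to $S_n$ by \eqref{EqEll}. Then $x=(as+b)/(cs+e)$, and \eqref{EqReverse} gives $t=A_{\tilde d_n}\cdots A_{\tilde d_1}(\infty)=e/c$. From
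\[
\Bigl|x-\frac ac\Bigr|=\frac1{c(cs+e)},\qquad \Bigl|x-\frac be\Bigr|=\frac s{e(cs+e)}
\]
we get $\mu(a/c)=s+t$ and $\mu(b/e)=3/s+3/t$. Thus $\ell(S_n)$ is the larger value of $\mu$ at the two endpoints. These endpoints tend to $x$. By Lemma~\ref{LemLegendre}, all other positive fractions have $\mu\le3$, whereas $\ell(S_n)>3$. Now apply Proposition~\ref{PropHeight}.
\end{proof}

\section{Admissible sequences}\label{SecAdmissible}

\subsection{Lagrange numbers of doubly infinite sequences}
A \emph{doubly infinite Romik sequence} $T$ is an element of $\{1,\dots,5\}^{\mathbb{Z}}$ taken up to shift, and its representatives are its \emph{sections}. Put
\[
L(T)=\frac1{\sqrt3}\sup\{\ell(S)\mid S\text{ is a section of }T\}.
\]
By \eqref{EqDual} and Remark~\ref{RemDictionary}, this is the Lagrange number defined in \cite{CCGW}, where $\tilde P$ is written $\hat P^\vee$. Also by \eqref{EqDual}, $L(T^\vee)=L(T)$. Call $T$ \emph{admissible} if $L(T)\le4/\sqrt3$, that is, if $\ell\le4$ on all its sections. Call a word or sequence \emph{reduced} if it uses only the digits $2,3,4$.

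The following is the standard compactness argument; compare \cite{Bom,CCGW}.

\begin{lemma}\label{LemCompact}
For each irrational $x>0$ there is a $T$ with $L(z(x))=L(T)$. If $w$ is a nonempty reduced word, then $x=[w^\infty]$ is irrational and one may take $T={}^\infty w^\infty=\cdots www\cdots$.
\end{lemma}
\begin{proof}
The subsequential limits of $(S_n)$ form a nonempty compact set $\Omega$, invariant under shifts in both directions. By Theorem~\ref{ThmPerron} and continuity, $\sqrt3\,L(z(x))=\max_\Omega\ell$. Take for $T$ the class of a point where the maximum is attained.

If $x=[w^\infty]$, then $x=A_w^n(x)$ lies in $[1,3]$ and so is interior to $C(w^n)$ for every $n$. It is irrational by Lemma~\ref{LemInterior}, and $\Omega$ consists of the sections of ${}^\infty w^\infty$.
\end{proof}

\subsection{Forbidden words and the sign rule}
A reduced sequence has its value in $[1,3]$. Applying \eqref{EqMaps} once, we find for reduced $P$ that
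\begin{equation}\label{EqRanges}
\tfrac94\le[2P]\le\tfrac52,\qquad \tfrac53\le[3P]\le\tfrac95,\qquad \tfrac65\le[4P]\le\tfrac43.
\end{equation}

\begin{lemma}\label{LemForbidden}
An admissible $T$ is reduced and contains neither $24$ nor $42$.
\end{lemma}
\begin{proof}
At any section, $s$ and $t$ are positive and $t\le4-s$. Hence
\[
4\ge\frac3s+\frac3{4-s}=\frac{12}{s(4-s)},
\]
which says that $1\le s\le3$. So every right tail of $T$ has its value in $[1,3]$. But $A_1$ and $A_5$ send this interval to $[4,6]$ and $[\frac12,\frac34]$, so $T$ is reduced. At a section $\cdots4|2\cdots$, \eqref{EqRanges} would give $s+t\ge\frac92$. To exclude $24$, pass to $T^\vee$.
\end{proof}

For reduced $P$ and $Q$ we have $\tilde P=P^\vee$, so \eqref{EqDual} gives
\begin{equation}\label{EqF}
\ell(P^*|Q)=\max\{f(P,Q),f(Q,P)\},\qquad\text{where } f(P,Q)=[P^\vee]+[Q].
\end{equation}

\begin{lemma}[Sign rule]\label{LemParity}
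Let $P$ and $Q$ be reduced sequences that begin with exactly $m$ and $n$ digits $2$, respectively, where $0\le m,n\le\infty$. Put $j=\min(m+1,n)$. Then $f(3P,Q)-4$ is negative if $j$ is even, positive if $j$ is odd, and zero if $j=\infty$.
\end{lemma}
\begin{proof}
For reduced $U$ and $V$, let $D(U,V)=[V]-[U^\vee]-1$. By \eqref{EqMaps} we have $[3P^\vee]+[4P^\vee]=3$, so
\[
f(3P,Q)-4=D(2P,Q).
\]
Again by \eqref{EqMaps},
\begin{equation}\label{EqFlip}
D(2U,2V)=\frac1{[V]+1}-\frac1{[U^\vee]+2}=\frac{-D(U,V)}{([V]+1)([U^\vee]+2)}.
\end{equation}
Thus deleting a common initial $2$ reverses the sign of $D$. If $j$ is finite, then $j$ deletions lead from $(2P,Q)$ to a pair $(U,V)$ in which $V$ or $U$ does not begin with $2$. By \eqref{EqRanges}, $[V]-[U^\vee]$ is at most $\frac95-\frac65$ in the first case and at most $\frac52-\frac53$ in the second. Either way $D(U,V)<0$, as required. If $j=\infty$, then $2P=Q=2^\infty$, and \eqref{EqFlip} with $U=V=2^\infty$ forces $D(2P,Q)=0$.
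\end{proof}

\subsection{The admissible sequences and their Lagrange numbers}

\begin{theorem}[Main Theorem, \cite{CCGW}]\label{ThmMain}
The admissible sequences are exactly the following and their images under $\vee$:
\begin{enumerate}
\item[(a)] ${}^\infty3^\infty$ and ${}^\infty2^\infty$, with Lagrange numbers $2$ and $\sqrt{13/3}$;
\item[(b)] ${}^\infty2\,3\,2^\infty$, with Lagrange number $4/\sqrt3$;
\item[(c)] ${}^\infty(2^{2k}3)^\infty$ for $k\ge1$, with Lagrange number $L_k$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: every admissible sequence is listed.}
Let $T$ be admissible, hence reduced. Take any digit $3$ in $T$, write $T=P^*3\,Q$, and let $m,n$ be as in Lemma~\ref{LemParity}. The sections on the two sides of this $3$ give $f(3P,Q)\le4$ and $f(3Q,P)\le4$. So neither $\min(m+1,n)$ nor $\min(m,n+1)$ is odd. If $m\ne n$, these are consecutive integers, which is impossible. Therefore \emph{$m=n$, and this number is even or infinite.}

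Suppose $T\ne{}^\infty3^\infty$. Passing to $T^\vee$ if necessary, we may pick a nonempty maximal run of $2$'s in $T$. Any digit bordering the run is a $3$, by Lemma~\ref{LemForbidden}. We have just seen that beyond this $3$ lies another maximal run of the same length, even or infinite. Repeating this in both directions shows that $T$ is ${}^\infty2^\infty$ or is as in (b) or (c).

\emph{Step 2: the listed sequences have the stated Lagrange numbers, and so are admissible.}
The positive fixed points of $A_3$, $A_2$ and $A_4$ are
\[
[3^\infty]=\sqrt3,\qquad [2^\infty]=\tfrac12(\sqrt{13}+1),\qquad [4^\infty]=\tfrac12(\sqrt{13}-1).
\]
So $\ell$ equals $2\sqrt3$ on ${}^\infty3^\infty$ and $\sqrt{13}$ on ${}^\infty2^\infty$, which proves (a).

In (b) and (c) only the digits $2$ and $3$ occur. By \eqref{EqRanges}, $f(U,V)\le\frac43+\frac52=\frac{23}6$ if $U$ begins with $2$, and $f(U,V)\le\frac95+\frac95<\frac{23}6$ if both $U$ and $V$ begin with $3$. The only other value of $f$ that arises in \eqref{EqF} is $f(3Q,Q)$, where $Q=2^\infty$ in (b) and $Q=(2^{2k}3)^\infty$ in (c). In (b) it equals $4$ by Lemma~\ref{LemParity}, which settles that case.

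In (c), write $A_2^{2k}A_3=\sm{a&b\\c&e}$, a matrix with positive entries and determinant $1$. Then $[Q]$ is its positive fixed point. As $(3Q)^\vee=(3\,4^{2k})^\infty$, \eqref{EqReverse} shows that $[(3Q)^\vee]$ is the positive fixed point of $\sm{e&b\\c&a}$. These two numbers are
\[
\frac{\pm(a-e)+\sqrt{(a+e)^2-4}}{2c},\qquad\text{so}\qquad f(3Q,Q)=\frac{\sqrt{(a+e)^2-4}}c.
\]
Since $A_2^2=3A_2+I$, both the trace and the lower left entry of $A_2^iA_3$ obey the recurrence $y_{i+2}=3y_{i+1}+y_i$. From $A_3=\sm{2&3\\1&2}$ and $A_2A_3=\sm{7&12\\3&5}$, their initial values are $4,12$ and $1,3$. Hence
\[
a+e=4c,\qquad c=\frac{\lambda^{2k+1}-\overline\lambda^{\,2k+1}}{\sqrt{13}}\ge10.
\]
It follows that $f(3Q,Q)=\sqrt{16-4/c^2}=\sqrt3\,L_k$. This exceeds $\sqrt{15}>\frac{23}6$, so it is the largest value of $\ell$ on the sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSpectrum}]
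By Lemma~\ref{LemCompact}, an element of $\mathscr{L}$ below $4/\sqrt3$ is $L(T)$ for an admissible $T$. By Theorem~\ref{ThmMain} it is $\sqrt{13/3}$ or some $L_k$. Conversely, the same two results show that $z([2^\infty])$ has Lagrange number $\sqrt{13/3}$, and that $z([(2^{2k}3)^\infty])$ has Lagrange number $L_k$ for each $k\ge0$.
\end{proof}

\end{document}
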